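\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lev}{\operatorname{lev}}

\title{A Fox derivative and generic nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Elb\'ee, M\"uller, Ramsey and Siniora recently showed that freely adjoining one generator to a nonzero $c$-nilpotent Lie algebra, within class $c$, makes the upper and lower central series equal. Hence a finite $c$-nilpotent group $G$ of prime exponent $p>c$ has a finite extension of the same kind in which the two series are equal, as Ivanov and Majcher had asked. Their proof goes through Shirshov's basis of an amalgamated free product. We give a one-page proof, over any field and in any dimension, which uses only the Poincar\'e--Birkhoff--Witt theorem and the Fox derivatives of two brackets. For the statement about groups we give a second short argument, which avoids even the Poincar\'e--Birkhoff--Witt theorem and yields an extension of order at most $p|G|^c$. We also recover the applications to cofinal amalgamation and generic groups.
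\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to ask what a typical group in a given class looks like is to put a topology on the groups of that class with underlying set $\omega$, and to look for a comeager isomorphism type \cite{GEL}. Ivanov and Majcher \cite{IM} found that there is one for groups of nilpotency class at most $c$ and prime exponent $p>c$. They used the fact that these groups can be amalgamated once a suitable central series is named, which goes back to Maier \cite{Maier} and Baudisch \cite{Bau}. They also noticed that there is only one series to name when the group is \emph{UL-equivalent}, that is, when $\gamma_i(G)=Z_{c+1-i}(G)$ for all $i$. This led them to the following question, which they settled for $c=2$.

\begin{question}\label{q}
Let $p>c$ be prime. Among the finite $c$-nilpotent groups of exponent $p$, is every group a subgroup of a UL-equivalent one?
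\end{question}

D'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS} gave a positive answer. By the Lazard correspondence, it is enough to work with Lie algebras. Their main theorem \cite[Theorem 4.1]{DMRS} says that if $A$ is a nonzero finite-dimensional $c$-nilpotent Lie algebra over any field, then its free amalgam $B=\langle x\rangle\otimes_0A$ with a one-dimensional algebra is finite-dimensional and UL-equivalent. The proof, which is the only earlier one we know of, starts from Shirshov's basis theorem for amalgamated free products \cite{Shi}. A double induction on Lyndon--Shirshov words, in three cases, shows that this basis defines a filtration. The resulting quotient is identified with the amalgam of \cite{DMRS1}, and each central series of $B$ is then computed by a further argument on words.

We prove the same theorem without finding a basis of $B$. The universal property of $B$ lets us differentiate with respect to $x$, with values in a truncation of the enveloping algebra of $B$. For $a\in A\setminus\gamma_2(A)$ and $b\in B$, this gives
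\[
\partial[a,b]=a\,\partial b,\qquad \partial[x,b]=x\,\partial b-b.
\]
If both brackets lie deep in the lower central series, the first identity forces $\partial b$ to be deep, and the second then forces $b$ to be deep. The complete proof occupies Sections \ref{s:birkhoff} and \ref{s:main}. The only result it quotes is the Poincar\'e--Birkhoff--Witt (PBW) theorem.

The rest of the paper is not needed for the main theorem. Section \ref{s:der} shows that, for Question \ref{q}, even PBW can be avoided by using a different and smaller extension. Section \ref{s:groups} passes to groups. Section \ref{s:gen} recovers the description of general free amalgams in \cite{DMRS}, the cofinal amalgamation property, and the generic groups.

The tools are classical, and our contribution is their application to this problem. Weighted PBW monomials are due to Birkhoff \cite{Bir}; see also Knus \cite{Knus}. The map $\partial$ is a Fox derivative \cite{Fox}, obtained from a semidirect product in the manner of Magnus \cite{Mag} and Shmel'kin \cite{Shm}. Such derivatives are used for free products of Lie algebras in \cite{Kra}. The algebra of Section \ref{s:der} is the Lie analogue of a group of polynomial sequences extended by the shift, as in \cite[Appendix C]{GTZ}. The amalgam of Section \ref{s:amalgam} is a linear version of B.~H.~Neumann's permutational product \cite{Neu}.

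\section{Preliminaries}

Fix $c\geq1$ and a field $\F$. Lie algebras are over $\F$, and \emph{$c$-nilpotent} means nilpotent of class at most $c$.

\begin{definition}
A $c$-nilpotent Lie algebra or group $L$ is \emph{UL-equivalent} if $\gamma_n(L)=Z_{c+1-n}(L)$ for $1\leq n\leq c+1$.
\end{definition}

In a Lie algebra, $Z_{c+1-n}(L)=\{b:[L,b]\subseteq Z_{c-n}(L)\}$. By downward induction on $n$, a $c$-nilpotent Lie algebra $L$ is therefore UL-equivalent as soon as
\begin{equation}\label{eq:crit}
[L,b]\subseteq\gamma_{n+1}(L)\ \Longrightarrow\ b\in\gamma_n(L)
\qquad(b\in L,\ 2\leq n\leq c).
\end{equation}

We follow the terminology of \cite{DMRS1,DMRS}.

\begin{definition}
A \emph{Lazard series} on a Lie algebra $L$ is a chain of subspaces $L=P_1\supseteq P_2\supseteq\cdots$ with $P_{c+1}=0$ and $[P_i,P_j]\subseteq P_{i+j}$. A \emph{Lazard Lie algebra} (LLA) is a Lie algebra with a chosen Lazard series. Homomorphisms of LLAs satisfy $f(P_i)\subseteq P_i$ for all $i$, and embeddings satisfy $f^{-1}(P_i)=P_i$ for all $i$.

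An amalgam of LLAs $A$ and $B$ over a common sub-LLA $C$ is \emph{strong} if the images of $A$ and $B$ meet only in the image of $C$. The \emph{free amalgam} $A\otimes_CB$ is a strong amalgam which is generated by these images and is a pushout in the category of LLAs.
\end{definition}

The \emph{level} $\lev(y)$ of a nonzero element $y$ of an LLA is the largest $i$ with $y\in P_i$. The \emph{weight} of a word or Lie monomial in such elements is the sum of the levels of its letters. A basis is \emph{adapted} if it contains a basis of each $P_i$. One obtains adapted bases by lifting bases of the spaces $P_i/P_{i+1}$. In particular, every nonzero element belongs to an adapted basis, and an adapted basis of a sub-LLA extends to one of the whole algebra.

\section{UL-equivalent extensions}

\subsection{Birkhoff's filtration}\label{s:birkhoff}

\begin{fact}[PBW, {\cite[Chapter V]{Jac}}]
Given a totally ordered basis of a Lie algebra $L$, the \emph{ordered monomials} $e_1\cdots e_k$, where $k\geq0$ and $e_1\leq\dots\leq e_k$ are basis elements, form a basis of the universal enveloping algebra $U(L)$.
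\end{fact}

Let $L$ be an LLA and $U=U(L)$. For $n\geq0$, let $U_n$ be the span of the products of nonzero elements of $L$ that have weight at least $n$. Thus $U_0=U$ and $U_mU_n\subseteq U_{m+n}$.

\begin{lem}\label{lem:pbw}
Let $n\geq1$.
\begin{enumerate}
\item For any totally ordered adapted basis of $L$, the ordered monomials of weight at least $n$ form a basis of $U_n$.
\item $L\cap U_n=P_n$.
\item If $a\in L$ has level $1$, $u\in U$ and $au\in U_n$, then $u\in U_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expanding each factor in the basis shows that $U_n$ is spanned by words in the basis of weight at least $n$. If a word has consecutive letters $e>e'$, replace $ee'$ by $e'e+[e,e']$, and expand $[e,e']$ in basis elements of level at least $\lev(e)+\lev(e')$. The weight does not drop, and each new word is either shorter or has the same length and fewer inversions. So the ordered monomials of weight at least $n$ span $U_n$. They are independent by PBW.

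(2) By (1), $L\cap U_n$ is spanned by the basis elements of level at least $n$.

(3) Apply (1) to an adapted basis whose least element is $a$. Left multiplication by $a$ sends distinct ordered monomials to distinct ordered monomials, and raises each weight by exactly $1$.
\end{proof}

\subsection{Adjoining a free generator}\label{s:main}

Let $A$ be a $c$-nilpotent Lie algebra and let $\langle x\rangle$ be one-dimensional. Form their free product, and put
\[
B=(\langle x\rangle*A)/\gamma_{c+1}(\langle x\rangle*A).
\]
A homomorphism from $B$ to a $c$-nilpotent Lie algebra is given by an arbitrary homomorphism on $A$ and an arbitrary image of $x$. Make $\langle x\rangle$, $A$ and $B$ into LLAs using their lower central series. Every Lie homomorphism into an LLA sends $\gamma_i$ into $P_i$, so $B$ is the coproduct of these two LLAs. The retractions $B\to A$ and $B\to\langle x\rangle$ that kill the other factor show that both factors embed as LLAs and meet in $0$. Thus $B=\langle x\rangle\otimes_0A$.

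\begin{theorem}\label{thm:main}
If $A$ is a nonzero $c$-nilpotent Lie algebra, then $B=\langle x\rangle\otimes_0A$ is UL-equivalent. If $A$ is finite-dimensional, so is $B$.
\end{theorem}

\begin{proof}
The second assertion holds because a finitely generated nilpotent Lie algebra is finite-dimensional.

Let $U=U(B)$. Let $B$ act on $M=U/U_c$ by left multiplication, and put $M_n=U_n/U_c$ for $0\leq n\leq c$. The semidirect product $D=M\rtimes B$ has bracket
\[
[(m,y),(m',y')]=(ym'-y'm,\,[y,y']).
\]
Since $BM_{n-1}+\gamma_n(B)M\subseteq M_n$, induction gives $\gamma_{n+1}(D)\subseteq M_n\oplus\gamma_{n+1}(B)$ for $n\leq c$. In particular $D$ is $c$-nilpotent, so there is a homomorphism $B\to D$ with $x\mapsto(1,x)$ and $a\mapsto(0,a)$ for $a\in A$. As $x$ and $A$ generate $B$, it has the form $b\mapsto(\partial b,b)$, and
\[
\partial x=1,\qquad \partial A=0,\qquad
\partial[y,z]=y\,\partial z-z\,\partial y,\qquad
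\partial\gamma_{n+1}(B)\subseteq M_n.
\]

As $A$ is nonzero and nilpotent, we can choose $a\in A\setminus\gamma_2(A)$. It has level $1$ in $B$. To check \eqref{eq:crit}, let $2\leq n\leq c$ and suppose $[B,b]\subseteq\gamma_{n+1}(B)$. Let $u\in U$ represent $\partial b$. Applying $\partial$ to $[a,b]$ and to $[x,b]$ gives
\[
au\in U_n\qquad\text{and}\qquad xu-b\in U_n.
\]
By Lemma \ref{lem:pbw}(3), $u\in U_{n-1}$, so $xu\in U_n$. Hence $b\in B\cap U_n$, which is $\gamma_n(B)$ by Lemma \ref{lem:pbw}(2).
\end{proof}

\subsection{Adjoining a derivation}\label{s:der}

If any UL-equivalent extension will do, there is also a direct construction, independent of the two previous subsections. Assume here that $\F$ has characteristic $0$ or greater than $c$. For an LLA $A$, consider the Lie algebra $A[t]$ of polynomials, its derivation $d=d/dt$, and the subspaces
\[
N_i=P_i+P_{i+1}t+P_{i+2}t^2+\cdots\qquad(i\geq1).
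\]
Then $[N_i,N_k]\subseteq N_{i+k}$. Only degrees below $c$ occur, so $d(N_i)=N_{i+1}$. Consequently the Lie algebra $A^+=N_1\rtimes\F d$ satisfies
\begin{equation}\label{eq:plus}
\gamma_i(A^+)=N_i\quad\text{and}\quad A\cap\gamma_i(A^+)=P_i\qquad(i\geq2),
\end{equation}
where $A$ is identified with the constants. In particular $A^+$ is $c$-nilpotent. Its dimension is at most $1+c\dim A$.

Every $c$-nilpotent Lie algebra has a Lazard series that is maximal under termwise inclusion. This is clear in finite dimension, and follows from Zorn's lemma in general.

\begin{prop}\label{prop:small}
If $A\neq0$ and its Lazard series is maximal, then $A^+$ is UL-equivalent.
\end{prop}

\begin{proof}
For $a\in A$ and $1\leq n\leq c$, maximality gives
\begin{equation}\label{eq:max}
[a,P_k]\subseteq P_{n+k}\text{ for all }k\geq1\ \Longrightarrow\ a\in P_n,
\end{equation}
because under this hypothesis adding $\F a$ to each of $P_1,\dots,P_n$ produces a Lazard series. Fix a nonzero central element $z$ of $A$. By \eqref{eq:max}, $z\in P_c$.

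To check \eqref{eq:crit}, let $2\leq n\leq c$ and suppose that $b=\lambda d+\sum_{j<c}a_jt^j\in A^+$ satisfies $[A^+,b]\subseteq N_{n+1}$. Since $\operatorname{ad}b$ is a derivation, \eqref{eq:plus} gives $[b,N_k]\subseteq N_{n+k}$ for all $k\geq1$. First, $zt\in N_{c-1}$, so $\lambda z=[b,zt]\in N_{n+c-1}=0$, and $\lambda=0$. Next, $[d,b]=\sum ja_jt^{j-1}\in N_{n+1}$, so $a_j\in P_{n+j}$ for $j\geq1$. Finally, taking constant terms in $[b,P_k]\subseteq N_{n+k}$ gives $[a_0,P_k]\subseteq P_{n+k}$, so $a_0\in P_n$ by \eqref{eq:max}. Thus $b\in N_n$.
\end{proof}

\subsection{Passing to groups}\label{s:groups}

From now on $p$ is a prime greater than $c$. A group is \emph{$\Q$-powered} if each element has a unique $n$th root for every $n\geq1$.

\begin{fact}[Lazard and Malcev, {\cite[Chapter 10]{Khu}}]\label{fact:lazard}
The Baker--Campbell--Hausdorff formula identifies the category of $c$-nilpotent Lie algebras over $\F_p$ with that of $c$-nilpotent groups of exponent dividing $p$. Over $\Q$, it does the same for $\Q$-powered $c$-nilpotent groups. Both identifications preserve underlying sets and the terms of the upper and lower central series.
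\end{fact}

\begin{cor}\label{cor:groups}
Every $c$-nilpotent group $G$ of exponent $p$ embeds in a UL-equivalent $c$-nilpotent group $H$ of exponent $p$. If $G$ is finite, then $H$ can be taken finite, and indeed of order at most $p|G|^c$.
\end{cor}

\begin{proof}
We may assume $G\neq1$. Apply either Theorem \ref{thm:main} or Proposition \ref{prop:small} to the Lie algebra of $G$. The latter gives the bound.
\end{proof}

\section{Topological genericity}\label{s:gen}

The applications in \cite{DMRS} also require the amalgamation of LLAs, which is proved in \cite{DMRS1} by an inductive construction. We first deduce it from Lemma \ref{lem:pbw}.

\subsection{Amalgams of Lazard Lie algebras}\label{s:amalgam}

Let $\F$ be any field, and let $C$ be a common sub-LLA of LLAs $A$ and $B$. Extend an adapted basis $E$ of $C$ to adapted bases $E\sqcup X$ of $A$ and $E\sqcup Y$ of $B$. Well-order these letters so that $E<X<Y$.

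\begin{prop}\label{prop:ap}
There is a strong amalgam of $A$ and $B$ over $C$, which is finite-dimensional if $A$ and $B$ are.
\end{prop}

\begin{proof}
Let $V$ have as a basis the triples $(\varepsilon,\xi,\eta)$ of ordered monomials in $E$, $X$ and $Y$ respectively. Let $V_n$ be spanned by the triples of total weight at least $n$. For each fixed $\eta$, identify $(\varepsilon,\xi,\eta)$ with $\varepsilon\xi\in U(A)$. This makes $V$ a direct sum of copies of $U(A)$, on which $A$ acts by left multiplication. By Lemma \ref{lem:pbw}(1), $P_i(A)V_n\subseteq V_{n+i}$. Fixing $\xi$ instead gives an action of $B$ with the same property. The two actions agree on $C$, where both multiply $\varepsilon$ on the left in $U(C)$.

Put $W=V/V_{c+1}$, let $W_n$ be the image of $V_n$, and set
\[
D_i=\{f\in\operatorname{End}(W):f(W_n)\subseteq W_{n+i}\text{ for all }n\geq0\}.
\]
Then $(D_i)_{i\geq1}$ is a Lazard series on $D=D_1$, and the actions give homomorphisms of LLAs $A\to D$ and $B\to D$ that agree on $C$. Evaluation at $(1,1,1)$ sends the letters $e\in E\sqcup X\sqcup Y$ to distinct basis vectors of $W$, of weight $\lev(e)$. Hence both maps are embeddings of LLAs, and their images meet only in the image of $C$. If there are finitely many letters, then $W$ is finite-dimensional.
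\end{proof}

\begin{remark}
The description of $A\otimes_CB$ in \cite[Section 3]{DMRS} follows, although we shall not use it. In the amalgamated free product $A*_CB$ of Lie algebras, let $Q_n$ be spanned by all Lie monomials in the letters of weight at least $n$. Clearly $[Q_m,Q_n]\subseteq Q_{m+n}$, and $(A*_CB)/Q_{c+1}$ is the pushout of LLAs. It maps to the strong amalgam above, so it is itself a strong amalgam, and thus equals $A\otimes_CB$.

Shirshov's theorem \cite[Theorem 1]{Shi} says that $A*_CB$ has as a basis the \emph{special words}: the bracketed Lyndon--Shirshov words with no consecutive letters $e>e'$ from the same factor. We claim that those of weight at least $n$ span $Q_n$. Apply his theorem to the same bases with zero brackets, and take multihomogeneous components. This shows that, in the free Lie algebra, each monomial is a combination of special words and of monomials containing a bracket $[e,e']$ of two letters from the same factor, all with the same length and weight as the given one. In $A*_CB$, expanding $[e,e']$ shortens a monomial without lowering its weight. The claim follows by induction on length. So the special words of weight at most $c$ form a basis of $A\otimes_CB$.
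\end{remark}

\subsection{Cofinal amalgamation and the generic groups}

Write $\K_{c,p}$, $\K_{c,\Q}$ and $\K_{c,\mathrm{tf}}$ for the classes of finitely generated $c$-nilpotent groups that are, respectively, of exponent dividing $p$, $\Q$-powered, and torsion-free. For $\K_{c,\Q}$ the language includes the root functions. By Fact \ref{fact:lazard}, we identify the first two classes with the finite-dimensional $c$-nilpotent Lie algebras over $\F_p$ and $\Q$. The third is handled by completions.

\begin{fact}[{\cite[Chapter 9]{Khu}}]
A torsion-free $c$-nilpotent group $G$ lies in a $\Q$-powered $c$-nilpotent group $\hat G$ which it generates under the group operations and roots. This \emph{Malcev completion} is unique over $G$, and every embedding $G\to H$ of such groups extends uniquely to an embedding $\hat G\to\hat H$.
\end{fact}

If $G$ is a finitely generated subgroup of some $B\in\K_{c,\Q}$, then $G$ and a basis of $B$ generate a group $H$ with
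\begin{equation}\label{eq:hull}
G\leq H\in\K_{c,\mathrm{tf}}\qquad\text{and}\qquad\hat H=B.
\end{equation}

A class has the \emph{cofinal amalgamation property} if it has a subclass with the amalgamation property such that every member of the class embeds in a member of the subclass. The following deduction is that of \cite{IM,DMRS}.

\begin{cor}
Each of $\K_{c,p}$, $\K_{c,\Q}$ and $\K_{c,\mathrm{tf}}$ has the cofinal amalgamation property.
\end{cor}

\begin{proof}
Every Lazard series satisfies $\gamma_i\subseteq P_i\subseteq Z_{c+1-i}$, so a UL-equivalent algebra $C$ has only one. Any two $c$-nilpotent extensions of $C$, with their lower central series, therefore contain $C$ as a sub-LLA. Proposition \ref{prop:ap} amalgamates them, and Theorem \ref{thm:main} enlarges the amalgam to a UL-equivalent one. So in the first two classes the UL-equivalent members form a cofinal subclass with the amalgamation property.

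In $\K_{c,\mathrm{tf}}$, take the groups whose completion is UL-equivalent. They are cofinal by Theorem \ref{thm:main} and \eqref{eq:hull}. To amalgamate two of them over a third, amalgamate their completions in a UL-equivalent $B$, and apply \eqref{eq:hull} to the subgroup generated by the images of the two groups.
\end{proof}

Let $\K$ be one of the three classes. Consider the structures on $\omega$ that are not finitely generated and whose finitely generated substructures lie in $\K$. A basic open set in this space consists of the structures that extend a given finitely generated structure with domain contained in $\omega$. A structure is \emph{generic for $\K$} if its isomorphism class is comeager.

\begin{fact}[Special case of {\cite[Theorem 2.5]{KT}}]\label{fact:kt}
Let $M$ be a countable structure with age $\K$ that is not finitely generated. Suppose that each finite subset of $M$ lies in a finitely generated substructure $B$ such that every extension of $B$ in $\K$ embeds in $M$ over $B$. Then $M$ is generic for $\K$.
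\end{fact}

For $\F=\F_p$ or $\Q$, the finite-dimensional LLAs form a Fra\"iss\'e class by Proposition \ref{prop:ap}. Let $\mathbf L_\F$ be its limit, and let $\mathbf G_\F$ be the corresponding group, with the Lazard series forgotten.

\begin{theorem}
The group $\mathbf G_{\F_p}$ is generic for $\K_{c,p}$. The group $\mathbf G_\Q$ is generic for $\K_{c,\Q}$ and, without its root functions, for $\K_{c,\mathrm{tf}}$.
\end{theorem}

\begin{proof}
Every finite-dimensional $c$-nilpotent Lie algebra has a Lazard series, and so embeds in $\mathbf L_\F$. Hence these groups have the required ages and are not finitely generated.

Let $A$ be a finite-dimensional sub-LLA of $\mathbf L_\F$. By \eqref{eq:plus}, it is a sub-LLA of $A^+$, and hence of $B=\langle x\rangle\otimes_0A^+$, where the last two carry their lower central series. By the extension property of the Fra\"iss\'e limit, we may assume $A\subseteq B\subseteq\mathbf L_\F$. By Theorem \ref{thm:main}, $B$ has only one Lazard series. So every finite-dimensional $c$-nilpotent extension of $B$, with its lower central series, is an extension of LLAs, and embeds in $\mathbf L_\F$ over $B$. Fact \ref{fact:kt} now applies to $\K_{c,p}$ and $\K_{c,\Q}$.

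Finally, given a finitely generated subgroup $G$ of $\mathbf G_\Q$, choose such a $B$ containing $G$, and choose $H$ as in \eqref{eq:hull}. If $H\leq K\in\K_{c,\mathrm{tf}}$, then $\hat K$ embeds in $\mathbf G_\Q$ over $\hat H=B$. So $K$ embeds over $H$, and Fact \ref{fact:kt} applies again.
\end{proof}

\end{document}
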